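\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lc}{L_{\C}}
\newcommand{\lcm}{L_{\C}(\M)}
\newcommand{\lta}{L_{T(\C)}(\A)}
\newcommand{\algt}{\mathrm{Alg}_T}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\map}{map}

\begin{document}

\title[Localization of algebras over a monad]{A Short Proof of the Batanin--White Theorem on Localization of Algebras over a Monad}
\author{Claude}
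\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Batanin and White on the equivalence of four compatibility conditions between a left Bousfield localization and a monad. The proof is a single cycle of implications, rests on one lifting lemma, and needs fewer hypotheses. We also show by an example that the condition ``localization preserves algebras'' must be understood to apply to homomorphisms as well as to objects.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many objects that one localizes in homotopy theory carry algebraic structure. They are loop spaces, ring spectra or differential graded algebras, and one wants the structure to survive. This can be made precise in several ways. One may ask for an algebra structure on each localized object \cite{cgmv, white}, for a transfer of the localized model structure to algebras \cite{white, white-yau}, or for a localization of the category of algebras that is compatible with the forgetful functor \cite{crt, grso}. The main theorem of Batanin and White \cite[Theorem 5.6]{bw} identifies these requirements. A counterpart for right Bousfield localization is in \cite{white-yau-right}. The purpose of this paper is to simplify the proof of their theorem.

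Let $\M$ be a model category with a left Bousfield localization $\lcm$, and let $T$ be a monad on $\M$. Write $T(\C)$ for the set of maps of free algebras induced by $\C$. The following statement is proven as Theorem \ref{thm:omnibus}.

\begin{theorem}\label{thm:main}
Suppose that the transferred semi-model structure on $\algt(\M)$ exists and that the smallness condition \textup{(S)} of Section \ref{subsec:monads} holds. \textup{(}The compactness hypotheses of \cite{bw} imply \textup{(S)}.\textup{)} Then the following conditions are equivalent.
\begin{enumerate}
\item The left Bousfield localization of $\algt(\M)$ at $T(\C)$ exists as a semi-model category and is a lift of $\lc$.
\item The forgetful functor $U$ sends $T(\C)$-local equivalences to $\C$-local equivalences.
\item The model structure $\lcm$ transfers to a semi-model structure on $T$-algebras.
\item $T$-algebras are preserved by $\lc$, in the sense of Definition \ref{defn:preserve}.
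\end{enumerate}
When they hold, so does the following.
\begin{enumerate}
\item[(5)] If $g$ is a $\C$-local equivalence between cofibrant objects, then $Tg$ is a $\C$-local equivalence.
\end{enumerate}
\end{theorem}

Condition (4) needs a comment. The wording of \cite[Definition 5.1]{bw} treats one algebra at a time, and the paragraph after it asserts that a functorial lift to the homotopy category of algebras follows. This does not follow: with the purely objectwise wording, (4) implies none of the other conditions, even under all the hypotheses of \cite{bw} (Example \ref{example}). Our definition therefore makes explicit a small part of the asserted functoriality, namely that homomorphisms extend, up to homotopy, to the localized algebras. Every implication that does not start from (4) is proven here with the original wording as well.

The proof in \cite{bw} establishes six implications among (1)--(4), two of which carry most of the work. For (2)$\Rightarrow$(3), cell attachments are shown to be homotopy pushouts, these are turned into homotopy pullbacks of function complexes, and a transfer theorem \cite{batanin-berger, fresse} handles transfinite composites by means of compact generation. For (3)$\Rightarrow$(1), the function complexes of two semi-model structures are compared using cosimplicial resolutions. Other steps draw on \cite{crt} and \cite{white}.

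Here both of those arguments are replaced by Lemma \ref{lemma:key}: a map out of a cofibrant algebra is a $T(\C)$-local equivalence if it lifts against every homomorphism that is a fibration in $\lcm$. Lifting properties pass to cell complexes automatically, so no homotopy colimit has to be studied. As a result, two hypotheses of \cite[Theorem 5.6]{bw} disappear. The generating trivial cofibrations of $\lcm$ need not have cofibrant domains, and local equivalences need not be closed under filtered colimits. We use neither left properness nor a monoidal structure. The only results we quote are the small object argument and the basic properties of homotopy categories and function complexes.

Several ingredients are not new. Lemma \ref{lemma:adjunction} is the usual adjunction argument, as in \cite[Lemma 3.3]{bw}. Lemma \ref{lemma:key} adapts Quillen's path object argument \cite[II.4]{quillen}, \cite[Lemma 2.3]{ss}, with a simplicial resolution in place of the path object, in the spirit of \cite[Section 17.8]{hirschhorn}. The use of fibrant replacement to obtain (4) is White's \cite{white}. The formal argument for (4)$\Rightarrow$(2) is a relative of Quillen's argument and of the proof of \cite[Theorem 3.2]{crt}.

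Section \ref{sec:prelim} fixes definitions. Section \ref{sec:transfer} contains the lifting lemma and (2)$\Rightarrow$(3), and Section \ref{sec:lift} contains (3)$\Rightarrow$(1). Section \ref{sec:preservation} closes the cycle with (1)$\Rightarrow$(4)$\Rightarrow$(2) and ends with the example. All statements about \cite{bw}, including their numbering, refer to the arXiv version of June 2016.

\section{Preliminaries}\label{sec:prelim}

We say that $i$ \emph{lifts against} $p$ if $i$ has the left lifting property with respect to $p$. Sets of morphisms in a homotopy category are written $[-,-]$.

\subsection{Semi-Model Categories}

\begin{definition}[\cite{spitzweck}]\label{defn:semi}
A \emph{semi-model category} is a bicomplete category $\D$ with classes of weak equivalences, fibrations and cofibrations, subject to the following axioms.
\begin{enumerate}
\item[(i)] The two out of three and retract axioms hold, fibrations and trivial fibrations are stable under pullback, and the initial object is cofibrant.
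\item[(ii)] Cofibrations lift against trivial fibrations. Each map factors functorially as a cofibration followed by a trivial fibration.
\item[(iii)] Trivial cofibrations with cofibrant domain lift against fibrations. Each map with cofibrant domain factors functorially as a trivial cofibration followed by a fibration.
\end{enumerate}
\end{definition}

By the retract argument, the cofibrations are exactly the maps that lift against all trivial fibrations.

The $n$th \emph{matching object} $M_nZ$ of a simplicial object $Z_\bullet$ is the finite limit characterized by
\[
\D(A,M_nZ)\cong \mathrm{sSet}\bigl(\partial\Delta^n,\D(A,Z_\bullet)\bigr).
\]
A \emph{simplicial resolution} of a fibrant object $Z$ is a simplicial object with $Z_0=Z$, whose simplicial operators are weak equivalences and whose matching maps $m_n\colon Z_n\to M_nZ$ are fibrations.

We use the following standard facts. See \cite[Chapters 1 and 5]{hovey} for model categories, and \cite[Section 2]{spitzweck} and \cite[Scholium 3.64]{barwick} for semi-model categories.
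\begin{itemize}
\item A map is a weak equivalence if and only if it is invertible in $\Ho(\D)$.
\item There are function complexes $\map(A,Z)$, invariant under weak equivalences in both variables, with $\pi_0\map(A,Z)\cong[A,Z]$ naturally.
\item Each object that is cofibrant and fibrant has a simplicial resolution. If $Z_\bullet$ is a simplicial resolution of a fibrant object $Z$, then $\D(A,Z_\bullet)$ is a model for $\map(A,Z)$, naturally in the cofibrant object $A$.
\end{itemize}

\subsection{Left Bousfield Localization}

Let $S$ be a set of maps in $\D$. An object $Z$ is \emph{$S$-local} if it is fibrant and $\map(g,Z)$ is a weak equivalence for each $g\in S$. A map $f$ is an \emph{$S$-local equivalence} if $\map(f,Z)$ is a weak equivalence for each $S$-local $Z$. Two properties follow at once.
\begin{enumerate}
\item[(L1)] Local equivalences include the weak equivalences and satisfy two out of three. A fibrant object weakly equivalent to a local object is local.
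\item[(L2)] A local equivalence $A\to B$ induces a bijection $[B,Z]\to[A,Z]$ for each local $Z$. By the Yoneda lemma, a local equivalence between local objects is therefore a weak equivalence.
\end{enumerate}

A \emph{left Bousfield localization} $L_S(\D)$ is a (semi-)model structure on $\D$ with the same cofibrations, with the $S$-local equivalences as weak equivalences, and with the $S$-local objects as fibrant objects (cf.\ \cite{bw-proper}). Let $Q$ and $R$ be its cofibrant and fibrant replacement functors. The zigzags $X\leftarrow QX\to RQX$ define an endofunctor $L_S$ of $\Ho(\D)$ and a natural \emph{localization map} $X\to L_SX$.

From now on $\M$ is a model category, and $\C$ is a set of maps between cofibrant objects for which the model category $\lcm$ exists. The two model structures have the same trivial fibrations. We also recall the following.
\begin{enumerate}
\item[(L3)] A fibration $p$ of $\M$ between $\C$-local objects is a fibration of $\lcm$.
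\end{enumerate}
To see this, factor $p=qj$ in $\lcm$, with $j$ a trivial cofibration and $q$ a fibration. The middle object is local, so $j$ is a trivial cofibration of $\M$ by (L2). Hence $j$ lifts against $p$, and $p$ is a retract of $q$.

\subsection{Algebras over Monads}\label{subsec:monads}

Let $T$ be a monad on $\M$. Put $\A=\algt(\M)$, and let $F\colon\M\rightleftarrows\A:U$ be the free-forgetful adjunction, so that $T=UF$ and $T(\C)=\{Fg : g\in\C\}$. A semi-model structure on $\A$ is \emph{transferred} from a model structure on $\M$ if $U$ preserves and reflects weak equivalences and fibrations. As in the main theorem of \cite{bw}, we assume that the structure transferred from $\M$ exists, and $\A$ carries this structure unless we say otherwise. By adjunction, $F$ preserves cofibrations.

Our only other hypothesis is that the small object argument can be run.
\begin{enumerate}
\item[(S)] There is a set $J_\C$ of maps such that the fibrations of $\lcm$ are the maps against which $J_\C$ lifts, and the domains of $F(J_\C)$ are small with respect to relative $F(J_\C)$-cell complexes with cofibrant domain.
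\end{enumerate}

Let us check that the hypotheses of \cite[Theorem 5.6]{bw} imply (S). There $T$ preserves filtered colimits, $\lcm$ has a set $J_\C$ of generating trivial cofibrations, and $\K$ is a saturated class of maps in $\M$. Part of \emph{$\K$-compact generation} is that all objects of $\M$ are small with respect to $\K$. Part of \emph{$\K$-semi-admissibility} is that $Uh\in\K$ whenever $h$ has cofibrant domain and is a pushout of $Fu$ for a cofibration $u$. All stages of an $F(J_\C)$-cell complex built on a cofibrant algebra are cofibrant, and $U$ preserves filtered colimits. So $U$ sends such relative cell complexes into $\K$, and (S) follows by adjunction.

\section{Transferring the localized structure}\label{sec:transfer}

\begin{definition}
A homomorphism $f$ is a \emph{$U$-equivalence} if $Uf$ is a $\C$-local equivalence, and a \emph{local fibration} if $Uf$ is a fibration of $\lcm$. It is \emph{anodyne} if it lifts against all local fibrations. An algebra $Z$ is \emph{local} if $UZ$ is $\C$-local, that is, if $Z\to\ast$ is a local fibration.
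\end{definition}

Local fibrations are closed under composition and pullback. They include the trivial fibrations of $\A$, so anodyne maps are cofibrations.

\begin{lemma}\label{lemma:adjunction}
The $T(\C)$-local objects of $\A$ are the local algebras. The functor $F$ sends $\C$-local equivalences between cofibrant objects to $T(\C)$-local equivalences.
\end{lemma}

\begin{proof}
Let $Z$ be a fibrant algebra and $g$ a map between cofibrant objects of $\M$. Both claims follow if we show that $\map(Fg,Z)$ is a weak equivalence exactly when $\map(g,UZ)$ is. For this we may take $Z$ cofibrant and choose a simplicial resolution $Z_\bullet$. Limits, fibrations and weak equivalences are all preserved by $U$, so $UZ_\bullet$ is a simplicial resolution of $UZ$. Now $\A(Fg,Z_\bullet)\cong\M(g,UZ_\bullet)$ by adjunction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lemma:key}
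An anodyne map $i\colon A\to B$ with $A$ cofibrant is a $T(\C)$-local equivalence.
\end{lemma}

\begin{proof}
Let $Z$ be a local algebra. To show that $\map(i,Z)$ is a weak equivalence, we may take $Z$ cofibrant and choose a simplicial resolution $Z_\bullet$.

We show by induction on $n\geq 0$ that the fibration $m_n\colon Z_n\to M_nZ$ is a local fibration. Building $\partial\Delta^n$ one simplex at a time exhibits $M_nZ\to\ast$ as a finite composite of pullbacks of maps $m_k$ with $k<n$. So $M_nZ$ is local. The algebra $Z_n$ is fibrant and weakly equivalent to $Z$, so it is local too. By (L3), $m_n$ is a local fibration.

Thus $i$ lifts against every $m_n$. Equivalently, every inclusion $\partial\Delta^n\to\Delta^n$ lifts against
\[
\A(B,Z_\bullet)\longrightarrow\A(A,Z_\bullet).
\]
This map is therefore a trivial fibration of simplicial sets. It is a model for $\map(i,Z)$, because $A$ and $B$ are cofibrant.
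\end{proof}

\begin{proposition}\label{prop:23}
If every $T(\C)$-local equivalence is a $U$-equivalence, then $\lcm$ transfers to a semi-model structure on $\A$.
\end{proposition}

\begin{proof}
We check Definition \ref{defn:semi} for the $U$-equivalences, the local fibrations and the cofibrations of $\A$. Since $\M$ and $\lcm$ have the same trivial fibrations, the local fibrations that are $U$-equivalences are the trivial fibrations of $\A$. So axioms (i) and (ii) are inherited from $\lcm$ and $\A$.

For (iii), let $f$ have cofibrant domain. By adjunction, the local fibrations are the maps against which $F(J_\C)$ lifts. By (S), the small object argument \cite[Theorem 2.1.14]{hovey} applies to $f$. It gives a functorial factorization $f=pi$, where $p$ is a local fibration and $i$ is a relative $F(J_\C)$-cell complex, hence anodyne. The cofibration $i$ is a $U$-equivalence by Lemma \ref{lemma:key} and the hypothesis, so this is the required factorization. If $f$ is itself a cofibration and a $U$-equivalence, then $p$ is a trivial fibration by two out of three. Then $f$ lifts against $p$, so $f$ is a retract of $i$ and is anodyne.
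\end{proof}

\section{Lifting the localization to algebras}\label{sec:lift}

Let $l$ denote the localization map of $\lcm$. The following notion is taken from \cite{crt} and \cite[Definition 4.1]{bw}.

\begin{definition}\label{defn:lift}
Let $L^T$ be an endofunctor of $\Ho(\A)$ with a natural map $l^T\colon \mathrm{id}\to L^T$. It is a \emph{lift} of $\lc$ if there is a natural isomorphism $h\colon\lc U\to UL^T$ with $h\circ lU=Ul^T$. A left Bousfield localization $\lta$ is a \emph{lift} of $\lc$ if its endofunctor, with its localization map, is one.
\end{definition}

\begin{proposition}\label{prop:31}
A semi-model structure on $\A$ transferred from $\lcm$ is a left Bousfield localization $\lta$, and it is a lift of $\lc$.
\end{proposition}

\begin{proof}
The transferred structure has the same trivial fibrations as $\A$, hence the same cofibrations. Its fibrant objects are the $T(\C)$-local objects, by Lemma \ref{lemma:adjunction}. We must show that the $U$-equivalences are the $T(\C)$-local equivalences. Both classes contain the weak equivalences and satisfy two out of three, so it is enough to consider a map $f\colon A\to B$ of cofibrant algebras. Fibrant replacement in the transferred structure gives a square
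\[
\xymatrix{A\ar[r]^f\ar[d] & B\ar[d]\\ RA\ar[r]^{Rf} & RB.}
\]
The vertical maps are anodyne $U$-equivalences, so they lie in both classes by Lemma \ref{lemma:key}. By (L2), applied in $\M$ and in $\A$, the map $Rf$ lies in either class exactly when it is a weak equivalence. Hence $f$ lies in both classes or in neither.

For any algebra $E$, the morphism $Ul^T_E$ is given by the zigzag $UE\leftarrow UQE\to URQE$ of $\C$-local equivalences, which ends in a $\C$-local object. By (L2), both $Ul^T_E$ and $l_{UE}$ are initial among the morphisms of $\Ho(\M)$ from $UE$ to a $\C$-local object. So there is a unique isomorphism $h_E$ with $h_E\, l_{UE}=Ul^T_E$, and the same universal property makes it natural in $E$.
\end{proof}

\begin{remark}
The universal property used in \cite[Section 2.1]{bw} to introduce localizations also holds for this structure. Let $G$ be a left Quillen functor from $\A$ to a model category, meaning that its right adjoint $H$ preserves fibrations and trivial fibrations. If $G$ sends $T(\C)$ to weak equivalences, then $GF$ is left Quillen on $\lcm$, by the universal property of $\lcm$. So $H$ sends fibrations to local fibrations, and $G$ is left Quillen on $\lta$.
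\end{remark}

\section{Preservation of algebras}\label{sec:preservation}

\begin{definition}\label{defn:preserve}
We say that $\lc$ \emph{preserves $T$-algebras} if one can choose a homomorphism $r_E\colon E\to\tilde{E}$ for each cofibrant algebra $E$, in such a way that:
\begin{enumerate}
\item[(a)] $\tilde{E}$ is a local algebra and $r_E$ is a $U$-equivalence;
\item[(b)] for each homomorphism $f\colon A\to B$ of cofibrant algebras, there is a morphism $\tilde{f}\colon\tilde{A}\to\tilde{B}$ of $\Ho(\A)$ with $\tilde{f}\,r_A=r_Bf$ in $\Ho(\A)$.
\end{enumerate}
\end{definition}

Clause (a) is equivalent to \cite[Definition 5.1]{bw}. That definition asks for a local algebra $\tilde{E}$, a homomorphism $r_E$, and a weak equivalence $\beta_E\colon\lc UE\to U\tilde{E}$ with $\beta_E\, l_{UE}=Ur_E$ in $\Ho(\M)$. By (L1) and (L2), such a $\beta_E$ exists exactly when $Ur_E$ is a $\C$-local equivalence. For an arbitrary algebra $E$, it also asks for an algebra weakly equivalent in $\M$ to $\lc UE$, and $\tilde{QE}$ is one.

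Clause (b) is the addition discussed in the introduction. It does not require $\tilde{f}$ to be unique or to respect composition. A corresponding clause appears in the theorem for ordinary categories \cite[Theorem 4.2(b)]{crt}.

\begin{proposition}\label{prop:14}
If $\lta$ exists and is a lift of $\lc$, then $\lc$ preserves $T$-algebras, and the maps $r_E$ can be chosen strictly natural in $E$.
\end{proposition}

\begin{proof}
For cofibrant $E$, let $r_E\colon E\to RE$ be the functorial fibrant replacement in $\lta$. Then (b) holds with $\tilde{f}=Rf$, and $RE$ is local by Lemma \ref{lemma:adjunction}. In $\Ho(\A)$, the map $r_E$ is $l^T_E$ followed by the isomorphism $RQE\to RE$. Since $Ul^T_E=h_E\, l_{UE}$ becomes invertible in $\Ho(\lcm)$, the map $r_E$ is a $U$-equivalence.
\end{proof}

\begin{proposition}\label{prop:42}
If $\lc$ preserves $T$-algebras, then every $T(\C)$-local equivalence $f\colon A\to B$ is a $U$-equivalence.
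\end{proposition}

\begin{proof}
By (L1) we may assume that $A$ and $B$ are cofibrant. Consider the following diagram in $\Ho(\A)$, whose outer square commutes by (b):
\[
\xymatrix{A\ar[r]^f\ar[d]_{r_A} & B\ar[d]^{r_B}\ar@{..>}[dl]_{s}\\ \tilde{A}\ar[r]_{\tilde{f}} & \tilde{B}.}
\]
The algebras $\tilde{A}$ and $\tilde{B}$ are $T(\C)$-local by Lemma \ref{lemma:adjunction}. So (L2) gives $s$ with $sf=r_A$. Then $\tilde{f}sf=r_Bf$, and (L2) gives $\tilde{f}s=r_B$. The functor $\Ho(\A)\to\Ho(\lcm)$ induced by $U$ inverts $r_A$ and $r_B$. The image of $s$ thus has both a right and a left inverse, so it is invertible. Hence the image of $f$ is invertible too.
\end{proof}

We can now assemble the main theorem.

\begin{theorem}\label{thm:omnibus}
Under the assumptions of Section \ref{subsec:monads}, conditions \textup{(1)--(4)} of Theorem \ref{thm:main} are equivalent, and they imply \textup{(5)}.
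\end{theorem}

\begin{proof}
Propositions \ref{prop:23}, \ref{prop:31}, \ref{prop:14} and \ref{prop:42} give (2)$\Rightarrow$(3)$\Rightarrow$(1)$\Rightarrow$(4)$\Rightarrow$(2). Since $T=UF$, condition (5) follows from (2) and Lemma \ref{lemma:adjunction}.
\end{proof}

\begin{remark}
Condition (1) may be weakened to the existence of any lift $(L^T,l^T)$ in the sense of Definition \ref{defn:lift}. Given one, replace $L^TE$ by an isomorphic cofibrant and fibrant algebra $\tilde{E}$, and for cofibrant $E$ represent $l^T_E$ by a homomorphism $r_E$. The isomorphism $h$ gives (a), and the naturality of $l^T$ gives (b), so (4) holds.

Also, (b) follows from (a) whenever $U$ reflects local equivalences. In that case $r_A$ is a $T(\C)$-local equivalence, and (L2) provides $\tilde{f}$.
\end{remark}

We end by showing that (b) cannot be omitted in general. The idea is that a partial self-map of a set always extends to a total one, but not naturally.

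\begin{example}\label{example}
Let $\M$ be the category of pairs of sets $(X,P)$ with $P\subseteq X$. A morphism $(X,P)\to(Y,N)$ is a function $X\to Y$ carrying $P$ into $N$. This category is locally finitely presentable and cartesian closed. Give it the model structure in which the weak equivalences are the isomorphisms and all maps are both cofibrations and fibrations. Write $1$ and $2$ for sets with one and two elements. The structure is cofibrantly generated, with no generating trivial cofibrations and with generating cofibrations
\[
(\emptyset,\emptyset)\to(1,\emptyset),\qquad (2,\emptyset)\to(1,\emptyset),\qquad c\colon(1,\emptyset)\to(1,1).
\]
Its function complexes are the discrete sets of morphisms.

Take $\C=\{c\}$. The local objects are the pairs $(X,X)$, so the local equivalences are the morphisms that are bijective on the ambient sets. The map $c$ lifts against $p\colon(X,P)\to(Y,N)$ exactly when $P=p^{-1}(N)$. Take such maps $p$ as fibrations. Every bijective morphism lifts against them, the bijective ones among them are the isomorphisms, and any $f\colon(X,P)\to(Y,N)$ factors through $(X,f^{-1}(N))$. So $\lcm$ exists, with $c$ as its generating trivial cofibration, and its localization map is $(X,P)\to(X,X)$.

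Define
\[
T(X,P)=(X\sqcup P',P),
\]
where $P'$ is a disjoint copy of $P$. The unit is the inclusion. The multiplication $(X\sqcup P'\sqcup P'',P)\to(X\sqcup P',P)$ identifies the two copies $P'$ and $P''$. This is a monad that preserves filtered colimits, and a $T$-algebra is a pair $(X,P)$ with an arbitrary function $\varphi\colon P\to X$.

All hypotheses of \cite[Theorem 5.6]{bw} hold, with $\K$ the class of all maps. Every object is small and cofibrant. Isomorphisms and bijective morphisms are closed under filtered colimits. The monad is $\K$-admissible, because the trivial cofibrations of $\M$ are isomorphisms. Both model structures are moreover left proper, and monoidal for the cartesian product.

Given an algebra $E=(X,P,\varphi)$, extend $\varphi$ to $\bar\varphi\colon X\to X$ by the identity outside $P$. The identity of $X$ is then a homomorphism $r_E\colon E\to(X,X,\bar\varphi)$ whose underlying map is the localization map. So clause (a) holds, and $\lc$ preserves $T$-algebras in the objectwise sense of \cite[Definition 5.1]{bw}. But $Tc\colon(1,\emptyset)\to(2,1)$ is not bijective. Hence (5) fails, and by Theorem \ref{thm:omnibus} so do (1), (2) and (3).
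\end{example}

\end{document}
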